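\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{BHZ}{The B\'enard--He--Zhang Theorem}
\newtheorem*{Baker}{Baker's Theorem}
\newtheorem*{Evertse}{Evertse's Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\SL}{\mathrm{SL}}
\begin{document}

\title[The mixed Littlewood Conjecture on self-similar sets]{The metrical theory of the mixed Littlewood Conjecture on self-similar sets}
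\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_1,\ldots,p_k$ be distinct primes. Bugeaud, Haynes and Velani proved a zero-one law for Lebesgue measure for the inequality $f_1(|n|_{p_1})\cdots f_k(|n|_{p_k})\|n\alpha\|\le\psi(n)$. We extend it to every self-similar measure with algebraic coefficients that is not in resonance with the primes. Neither hypothesis can be dropped. We also show that, for an arbitrary self-similar measure, almost every $\alpha$ satisfies
$$\liminf_{n\to\infty} n(\log n)^{k+1}|n|_{p_1}\cdots|n|_{p_k}\|n\alpha\|=0 .$$
\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to $\Z$ and $|\cdot|_p$ for the $p$-adic absolute value. The mixed Littlewood Conjecture of de Mathan and Teuli\'e \cite{MT} predicts that
$$\liminf_{n\to\infty}n|n|_p\|n\alpha\|=0$$
for all real $\alpha$. Einsiedler and Kleinbock \cite{EK} showed that the exceptions form a set of Hausdorff dimension zero.

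Fix distinct primes $p_1,\ldots,p_k$, where $k\ge1$. The typical rate of approximation was found by Bugeaud, Haynes and Velani \cite{BHV}. Let $f_1,\ldots,f_k$ be positive functions and let $\psi\ge 0$ be decreasing (always in the weak sense). Their main theorem says that, for Lebesgue almost every $\alpha$, the inequality
\begin{equation}\label{bhv}
f_1(|n|_{p_1})\cdots f_k(|n|_{p_k})\|n\alpha\|\le\psi(n)
\end{equation}
has infinitely or finitely many solutions according as $\sum\psi(n)/(f_1(|n|_{p_1})\cdots f_k(|n|_{p_k}))$ diverges or converges. Later work has dealt with pseudo-absolute values \cite{HH,Liu}, several real numbers \cite{BeHV} and inhomogeneous shifts \cite{CJ}. All of it concerns Lebesgue measure and rests on theorems of Duffin--Schaeffer type.

Our aim is to prove the theorem for fractal measures. Two of its extreme cases are known in that setting. When the $f_i$ are constant it is Khintchine's Theorem, which B\'enard, He and Zhang \cite{BHZ} established for all self-similar measures, after work of Khalil and Luethi \cite{KL}. At the other extreme the weights force $n$ to be essentially a prime power. For powers of $2$ and the middle third Cantor measure this is a conjecture of Velani \cite{ACY}, recently proved and extended by Chow and Yu \cite{CY}.

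By a \emph{self-similar measure} we mean a probability measure $\mu=\sum_i\pi_i\,\phi_{i*}\mu$ on $\R$. Here the $\pi_i$ are finitely many positive weights, and the maps $\phi_i(y)=r_iy+t_i$ have $0<r_i<1$ and no common fixed point. No separation condition is imposed. We call $\mu$ \emph{algebraic} if all $r_i$ and $t_i$ are algebraic numbers. Let $\cU$ be the multiplicative group generated by the $r_i$ and the $p_l$. We call $\mu$ \emph{resonant} if there are real numbers $a_1,\ldots,a_k\ge0$ such that
$$\sum_i\pi_i\,\chi(1/r_i)=\sum_{l=1}^ka_l\,\chi(p_l)\qquad\text{for every homomorphism }\chi:\cU\to\R .$$
Put $P:=p_1\cdots p_k$, and let $\cS$ be the set of positive integers with no prime factor other than $p_1,\ldots,p_k$. If every $r_i$ equals $1/\theta$, resonance means that a positive power of $\theta$ lies in $\cS$.

We say that a self-similar measure $\mu$ is \emph{admissible} if it is algebraic and non-resonant, or if its Fourier transform satisfies $\widehat\mu(\xi)\ll|\xi|^{-c}$ for some $c>0$. The first class is the main concern of this paper. It contains the missing digit measures in every base $b\notin\cS$, Lebesgue measure on $[0,1]$, and the Bernoulli convolutions attached to irrational Pisot numbers. By a theorem of Solomyak \cite{Sol}, the second class contains every self-similar measure whose vector of ratios avoids a certain set of Hausdorff dimension zero.

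\begin{theorem}\label{gall}
Let $\mu$ be admissible and let $\psi:\N\to[0,\infty)$ be decreasing. For $\mu$-almost every $\alpha$, the number of solutions $n\in\N$ of
\begin{equation}\label{gineq}
|n|_{p_1}\cdots|n|_{p_k}\|n\alpha\|\le\psi(n)
\end{equation}
is infinite if $\sum(\log n)^k\psi(n)$ diverges, and finite if this series converges.
\end{theorem}

This is a special case of our main result. Call $\Psi:\N\to[0,\infty)$ \emph{$\cS$-monotonic} if, for each $s\in\cS$, the function $m\mapsto\Psi(sm)$ is decreasing on the integers coprime to $P$. No relation between different values of $s$ is required.

\begin{theorem}\label{main}
Let $\mu$ be admissible and let $\Psi$ be $\cS$-monotonic. For $\mu$-almost every $\alpha$, the number of solutions $n\in\N$ of
\begin{equation}\label{mineq}
\|n\alpha\|\le\Psi(n)
\end{equation}
is infinite if $\sum\Psi(n)$ diverges, and finite if this series converges. In particular, the theorem of Bugeaud, Haynes and Velani on \eqref{bhv} holds for $\mu$, with arbitrary $f_1,\ldots,f_k$.
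\end{theorem}

The theorem fails for some resonant algebraic measures, and for some non-resonant measures that are not algebraic. Much of Theorem \ref{gall} nevertheless survives in general. Say that $\mu$ \emph{has exponent $\delta$} if $\mu(I)\ll|I|^\delta$ for all intervals $I$.

\begin{theorem}\label{all}
The divergent case of Theorem \ref{gall} holds for every self-similar measure $\mu$. The convergent case holds if $\mu$ is algebraic and has an exponent $\delta>1/(k+1)$, and this threshold is best possible. It also holds for any self-similar $\mu$ with an exponent $\delta>k/(k+1)$.
\end{theorem}

The statement displayed in the abstract follows on taking $1/\psi(n)=n(\log n)^{k+1}\log\log n$ for large $n$. The middle third Cantor measure has exponent $\log2/\log3>1/2$, so it satisfies Theorem \ref{gall} for every choice of primes, including $3$.

Theorem \ref{all} and the counterexamples are proved in the last section, where we also say what remains open.

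\section{Theorem \ref{main} $\Rightarrow$ Theorem \ref{gall}}

If $n=sm$ with $s\in\cS$ and $(m,P)=1$, then $|n|_{p_l}=|s|_{p_l}$ for each $l$. So the function
$$\Psi(n):=\frac{\psi(n)}{f_1(|n|_{p_1})\cdots f_k(|n|_{p_k})}$$
is $\cS$-monotonic, which justifies the last sentence of Theorem \ref{main}. Inequality \eqref{gineq} corresponds to $\Psi(sm)=s\psi(sm)$. For this choice, $\sum\Psi(n)$ and $\sum(\log n)^k\psi(n)$ converge or diverge together by \cite[Lemma 1]{BHV}.

\section{Proof of main result}

We group the integers $n=sm$ according to $s$ and to the dyadic size $2^j$ of $m$, and estimate first and second moments. If $m$ exceeds a large power of $\log n$, the main tool is equidistribution in the space of lattices (\S\ref{dyn}). This gives nothing for smaller $m$, or for two groups whose values of $s$ are far apart. There we use Fourier analysis (\S\ref{fourier}). Although $\widehat\mu$ need not tend to zero, its sums over multiples of elements of $\cS$ turn out to be small.

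For a word $w=i_1\ldots i_n$ put $\phi_w:=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$ and $\mu_w:=\phi_{w*}\mu$, and let $r_w$ and $\pi_w$ be the corresponding products. To \emph{cut $\mu$ at scale $\rho\le1$} is to write $\mu=\sum\pi_w\mu_w$ over the words that are minimal subject to $r_w\le\rho$. These words have $r_w\asymp\rho$. We write $\ee(y):=e^{2\pi iy}$ and $\widehat\mu(\xi):=\int\ee(\xi\alpha)\,d\mu(\alpha)$, and for $s,s'\in\cS$ we put
$$q(s,s'):=ss'/(s,s')^2 .$$
Implied constants, and the positive constants $c,C$, may depend on the primes and on the data defining $\mu$. They may change from line to line.

\subsection{Preliminaries}

Fix a smooth function $\omega$ with $1_{[-1/3,1/3]}\le\omega\le1_{[-1/2,1/2]}$. For an integer $j\ge0$ and $0<\eps\le1/10$ define the $1$-periodic function
\begin{equation}\label{defF}
F_{j,\eps}(\beta):=\sum_{\substack{(a,m)\in\Z^2\\ \gcd(m,aP)=1}}\omega\big(2^j(m\beta+a)/\eps\big)\,\omega(2^{-j}m-1).
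\end{equation}
At most one term is non-zero, since two contributing vectors $(a,m)$ are primitive, have $m>0$, and have determinant less than $1$ in absolute value.

\begin{lemma}\label{test}
Let $F=F_{j,\eps}$, let $\overline F$ be its mean, and put $H:=(4^j/\eps)^2$.
\begin{enumerate}
\item[(i)] We have $0\le F\le1$, $dF/d\beta\ll H^{1/2}$ and $\overline F\ll\eps$. There is $j_0$ such that $\overline F\gg\eps$ if $j=0$ or $j\ge j_0$.
\item[(ii)] There is a polynomial $G(\beta)=\sum_{|h|\le H}b(h)\ee(h\beta)$ with $F\le G\le F+O(\eps^2)$. It satisfies $|b(h)|\le b(0)\ll\eps$, and $b(h)\ll H^{-1/5}$ for $h\neq0$.
\item[(iii)] For $s,s'\in\cS$,
$$\int_0^1F_{j,\eps}(s\alpha)F_{j',\eps'}(s'\alpha)\,d\alpha\ll\eps\eps'+1_{|j-j'|\le1}\,(\eps\eps'/q(s,s'))^{1/2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The $h$-th Fourier coefficient of $F$ is
$$\sum_{(m,P)=1}\omega(2^{-j}m-1)\,c_m(h)\,\frac{\eps}{2^jm}\,\widehat\omega\Big(\frac{-\eps h}{2^jm}\Big),$$
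where $c_m(h)$ is Ramanujan's sum. Part (i) follows from \eqref{defF} and the case $h=0$, using the mean value of $\varphi(m)/m$ in \cite[Lemma 2]{BHV}. For $|h|>H$ the coefficient is $\ll\eps H^2h^{-4}$, so these coefficients have absolute sum $O(\eps/H)$. Let $G$ be the truncated series plus this absolute sum. As $|c_m(h)|\le(m,h)$, for $0<|h|\le H$ we have $b(h)\ll\eps2^{-j}\sum_{l|h}1\ll H^{-1/5}$. This proves (ii).

For (iii) we use the overlap count of Duffin and Schaeffer \cite{DS}. Fix $m,m'$ and put $n=sm$, $n'=s'm'$. The corresponding terms are supported on intervals of radii $\rho=\eps2^{-j}/n$ and $\rho'=\eps'2^{-j'}/n'$ about fractions with denominators $n$ and $n'$. Modulo $1$, at most $2nn'(\rho+\rho')$ pairs of intervals with distinct centres meet. They contribute $\ll nn'\rho\rho'=\eps\eps'2^{-j-j'}$. Equal centres force $m=m'$, and hence $|j-j'|\le1$. There are then at most $m\cdot(s,s')$ common centres, each contributing at most $2(\rho\rho')^{1/2}$. Now sum over $m$ and $m'$.
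\end{proof}

We shall use three deep results. Let $\Gamma(N)$ be the principal congruence subgroup of level $N$, and give $X_N:=\SL_2(\R)/\Gamma(N)$ its invariant probability measure. For a smooth function $f$ on $X_N$, let $\mathcal N(f)$ be the sum of the supremum norms of $f$ and of its first Lie derivatives in a fixed basis. Put
$$\sa(t):=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix},\qquad\su(\beta):=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad g_w:=\sa(1/r_w)\su(\phi_w(0)).$$
Then $g_{i_1\ldots i_n}=g_{i_n}\cdots g_{i_1}$, and the following is a case of \cite[Theorem C]{BHZ}.

\begin{BHZ}
For every self-similar measure there is $c>0$ such that
$$\sum_{|w|=n}\pi_wf(g_wx)=\int_{X_1}f+O(\mathcal N(f)e^{-cn}),$$
uniformly for smooth $f$ on $X_1$ and for $x$ in a given compact set.
\end{BHZ}

In the next two statements $\hgt$ is the absolute logarithmic height, $K'\subset\R$ is a number field, and $\cU'$ is a finitely generated subgroup of $K'^*$. The constants depend on $K'$ and $\cU'$. Recall that, modulo torsion, $\hgt$ is comparable to any norm on $\cU'\otimes\R$.

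\begin{Baker}
Let $B\in K'^*$ and $\gamma\in\cU'$ satisfy $\hgt(B)\le Y$ and $\hgt(\gamma)\le X$, where $Y\ge1$. If $B\gamma\ne1$ then $\log|B\gamma-1|\ge-CY\log(2+X/Y)$.
\end{Baker}

\begin{Evertse}
Given $n\in\N$ and $\eta>0$ there is $C$ with the following property. For $1\le i\le n$ let $z_i=B_i\gamma_i$, where $\gamma_i\in\cU'$, $B_i\in K'^*$, $\hgt(B_i)\le Y$ and $Y\ge1$. Suppose that no proper non-empty subsum of $z:=\sum z_i$ vanishes. If $z=0$ then $\hgt(z_i/z_l)\le CY$ for all $i,l$. If $z\ne0$ then
$$\log|z|\ge\max_i\log|z_i|-\eta\max_i\hgt(\gamma_i)-CY.$$
\end{Evertse}

The first is the main result of \cite{Bak}, with last coefficient $1$ and the free parameter optimised. The second is Theorems 1 and 2 of \cite{Ev}, after clearing denominators.

\subsection{Equidistribution with a level and a twist}\label{dyn}

Uniform spectral gaps on congruence covers were used for fractal measures in \cite{KL}. The use of mixing to remove a twist goes back to Venkatesh \cite{Ven}.

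\begin{lemma}\label{equi}
For every self-similar measure $\mu$ there is $\kappa>0$ with the following property. Let $\rho\ge\rho_0>0$, $t\ge1$ and $\gamma,\xi\in\R$, and let $f$ be smooth on $X_N$. Then
$$\int f\big(\sa(t)\su(\rho\alpha+\gamma)\Gamma(N)\big)\ee(\xi\alpha)\,d\mu(\alpha)=\widehat\mu(\xi)\int_{X_N}f+O_{\rho_0}\big(N^{3/2}\mathcal N(f)t^{-\kappa}\big).$$
\end{lemma}

\begin{proof}
We may assume that $\int f=0$ and $\mathcal N(f)=1$. If $\rho>1$ we cut $\mu$ at scale $1/\rho$, so we may also assume that $\rho\asymp1$. Now $\sa(t)\su(\rho\alpha+\gamma)\Gamma(N)=\sa(t\rho)\su(\alpha)x$, where $x=\sa(1/\rho)\su(\gamma)\Gamma(N)$ projects into a fixed compact subset of $X_1$. We rename $t\rho$ as $t$, and suppose it large. For any $n$ the integral equals
\begin{equation}\label{split}
\sum_{|w|=n}\pi_w\,\ee(\xi\phi_w(0))\,\Phi_{r_w}(g_wx),\qquad\Phi_r(y):=\int f(\sa(tr)\su(\beta)y)\,\ee(\xi r\beta)\,d\mu(\beta).
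\end{equation}
Let $\zeta>0$ be small and take $n=\lfloor(1-2\zeta)\log t/\sum\pi_i\log(1/r_i)\rfloor$. By Hoeffding's inequality, the words with $tr_w\notin[t^\zeta,t^{3\zeta}]$ have total weight bounded by a negative power of $t$. There are at most $(\log t)^C$ values of $r_w$. Fix one of them, $r$, with $t^\zeta\le tr\le t^{3\zeta}$.

Selberg's bound $\lambda_1\ge3/16$ gives $\int f(\su(v)y)\overline{f(y)}\,dy\ll(1+|v|)^{-c}$ uniformly in $N$; see \cite[\S9.1]{Ven}. Also $\mu$ has a positive exponent \cite[Lemma 2.1]{BHZ}. Hence
$$\int_{X_N}|\Phi_r|^2\ll\iint(1+tr|\beta-\beta'|)^{-c}\,d\mu(\beta)\,d\mu(\beta')\ll(tr)^{-c'} .$$
Moreover $\mathcal N(|\Phi_r|^2)\ll tr$. Sum $|\Phi_r|^2$ over the fibres of $X_N\to X_1$, which have at most $N^3$ points, and apply the B\'enard--He--Zhang Theorem to the result. By positivity,
$$\sum_{|w|=n}\pi_w|\Phi_r(g_wx)|^2\ll N^3\big(t^{-c'\zeta}+t^{3\zeta}e^{-cn}\big).$$
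For small $\zeta$ the bracket is bounded by a negative power of $t$. Apply Cauchy--Schwarz in \eqref{split} for each $r$.
\end{proof}

\subsection{Sums of Fourier coefficients}\label{fourier}

Below, $\bh$ denotes an integer vector and $|\bh|$ its maximum norm. Put
$$\Sigma_w(s,s',H):=\sum_{0<|(h,h')|\le H}|\widehat{\mu_w}(hs+h's')| .$$
If $q(s,s')>H^3$ and $H\ge4$, then $hs+h's'\ne0$ for $0<|(h,h')|\le2H$.

\begin{proposition}\label{prop}
Let $\mu$ be admissible. There are $\eta_0\in(0,1)$, $C_0$ and $H_0$ such that the following hold for every $A\ge1$. In {\rm(ii)} and {\rm(iii)} we assume that $H\ge H_0$ and that $s,s'\in\cS$ are large in terms of $w$ and $A$.
\begin{enumerate}
\item[(i)] As $s\to\infty$ in $\cS$ we have $\sum_{0<|h|\le(\log s)^A}|\widehat{\mu_w}(hs)|\to0$, uniformly over the words with $r_w\ge s^{-\eta_0}$.
\item[(ii)] If $q(s,s')>H^3$ and $\min(s,s')\ge H^{C_0}$, then $\Sigma_w(s,s',H)\ll H^{1/100}$.
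\item[(iii)] Given $s'$ and $H\le(\log s')^A$, there are $O_A(H^{1/100})$ values of $s$ with $s'^{1/A}\le s\le s'^A$, $q(s,s')>H^3$ and $\Sigma_w(s,s',H)>1$.
\end{enumerate}
\end{proposition}

Suppose first that $\widehat\mu$ has power decay. Since $|\widehat{\mu_w}(\xi)|=|\widehat\mu(r_w\xi)|$, part (i) holds with $\eta_0=1/2$. In (ii) and (iii), Baker's Theorem gives $|hs+h's'|\ge\min(s,s')^{1/2}$ when $C_0$ is large, and hence $\Sigma_w\le1$.

For the rest of \S\ref{fourier}, $\mu$ is algebraic. Non-resonance is not used in Lemmas \ref{poor}--\ref{crude}. The model to keep in mind is the Cantor measure, for which $|\widehat\mu(n)|$ decays exponentially in the number of ternary digit changes of $n$. Stewart's method \cite{St}, brought to this subject in \cite{ACY}, shows that $hs$ has digit changes in many separate places. There are too few of them for a useful pointwise bound. However, the digits near any one such place determine $h$, and so H\"older's inequality controls the sum over $h$.

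\medskip\noindent\emph{The Fourier transform along a path.}
Let $K$ be the field generated by the $r_i$, and let $d$ be its degree. Choose words $v_1,\ldots,v_d$ whose ratios form a basis of $K$, and letters $i,i'$ whose maps have different fixed points. Then $\Delta:=\phi_{ii'}(0)-\phi_{i'i}(0)$ is a non-zero algebraic number. Let $v_l^*$ be the concatenation of the words $v_1,\ldots,v_d$ other than $v_l$. The $2d$ words $v_lii'v_l^*$ and $v_li'iv_l^*$ have a common length and a common ratio, and the translation parts in the $l$-th pair differ by $\Delta r_{v_l}$. We replace the system by its iterate of this length, once and for all. This affects neither $\mu$ nor resonance. We keep the field $K$.

Give $K\otimes\R$ the maximum norm over the embeddings of $K$, and consider the lattice
$$\Lambda:=\{a\in K:\operatorname{Tr}(ar_{v_l})\in\Z\text{ for all }l\}.$$
Regard $y\in\R$ as the point of $K\otimes\R$ with coordinate $y$ at the identity embedding and $0$ at the others. Let $\langle y\rangle$ be its distance to $\Lambda$, so that $\langle y\rangle\asymp\max_l\|yr_{v_l}\|$. Grouping the maps by ratio gives
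$$\widehat\mu(\xi)=\sum_r\pi(r)\,\lambda_r(\xi)\,\widehat\mu(r\xi),\qquad|\lambda_r|\le1,\qquad\sum_r\pi(r)|\lambda_r(\xi)|\le1-c\langle\Delta\xi\rangle^2 .$$
Here $\pi(r)$ is the total weight of the maps of ratio $r$, and $\lambda_r(\xi)$ is the weighted average of $\ee(t_i\xi)$ over those maps.

If the ratios generate a cyclic group, we speak of the \emph{cyclic case} and let $\theta>1$ be its generator. A \emph{path} is a sequence $(R_x)_{x\ge0}$ with $R_0=1$ in which each $R_{x+1}/R_x$ is one of the ratios or, in the cyclic case, $1/\theta$. We call the indices $x$ \emph{positions}. The \emph{random path} has independent steps with law $\pi(r)$. For any bounded stopping time $\tau$,
\begin{equation}\label{iter}
\widehat\mu(\xi)=\E\big[\Pi(\xi)\,\widehat\mu(\xi R_\tau)\big],\qquad\Pi(\xi):=\prod_{x<\tau}\lambda_{R_{x+1}/R_x}(\xi R_x).
\end{equation}

In the cyclic case there is a constant $N$ such that
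\begin{equation}\label{cyclic}
|\widehat\mu(\xi)|\le\exp\Big(-c\sum_{x\ge N}\langle\Delta\xi\theta^{-x}\rangle^2\Big);
\end{equation}
compare Varj\'u and Yu \cite{VY}. Indeed, put $M_x:=\max_{0\le x'\le x}|\widehat\mu(\xi\theta^{-x'})|$. If $N$ is large and $x'\le x-N$, the renewal theorem shows that the random path visits $\theta^{x'-x}$ with probability $\gg1$. Stopping it once it falls below this value gives $M_{x-N}\le(1-c\langle\Delta\xi\theta^{-x}\rangle^2)M_{x+N}$. Iterate this along each residue class modulo $2N$ and take the geometric mean.

Lemmas \ref{dioph} and \ref{window} below hold for any fixed non-zero real algebraic $\Delta$. When we combine them with \eqref{cyclic}, we use the path $\theta^{-x}$ and the constant $\Delta\theta^{-N}$.

\medskip\noindent\emph{Major and minor positions.}
Fix a path and let $Q\ge Q_0$, where $Q_0$ is a large constant. A position $x$ is \emph{$Q$-major} for $y\in\R$ if there are $1\le n\le Q$ and $a_x\in n^{-1}\Lambda$ such that
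$$|yR_x-a_x|\le Q^{-4d}$$
and $a_x$ has absolute value at most $Q$ at every other embedding. Otherwise $x$ is \emph{$Q$-minor}.

A non-zero element of $K$ with denominator $O(Q^2)$ has norm $\gg Q^{-2d}$. It follows that $a_x$ is unique, and that
\begin{equation}\label{persist}
a_x/R_x=a_{x+1}/R_{x+1}\quad\text{whenever $x$ and $x+1$ are both major.}
\end{equation}
If $|y|R_x\le Q^{-4d}$ then $x$ is major and $a_x=0$.

We say that $y$ is \emph{$(L,W)$-poor} if, for some $Q\in[Q_0,e^W]$, its $Q$-minor positions can be covered by $L$ intervals of length $W$. This property persists when $L$ or $W$ is increased. The constants in the next three lemmas do not depend on the path.

\begin{lemma}\label{poor}
Let $y$ and $y'$ be $(L,W)$-poor.
\begin{enumerate}
\item[(i)] If $h,h'$ are integers with $|h|,|h'|\le e^W$, then $hy+h'y'$ is $(CL,3W)$-poor.
\item[(ii)] There are at most $L$ positions $x_i$ and elements $B_i\in K^*$ such that
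$$\Big|y-\sum_iB_i/R_{x_i}\Big|\le e^{CLW},\qquad\hgt(B_i)\le CLW,\qquad1/R_{x_i}\le e^{CW}|y| .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ and the $\lceil CW\rceil$ positions before it are major for both numbers. By \eqref{persist}, both approximations at $x$ have error at most $e^{-15dW}$ if $C$ is large. Their linear combination shows that $x$ is $e^{3W}$-major for $hy+h'y'$. This gives (i).

For (ii), list the positions outside the $L$ intervals in increasing order. The first of them, $x$, is $O(LW)$, so $|y-a_x/R_x|\le e^{CLW}$. Write $a_x/R_x$ as a telescoping sum along the list. Consecutive members $x'<x''$ contribute $B/R_{x'}$, where $B=a_{x'}-a_{x''}R_{x'}/R_{x''}$. By \eqref{persist}, at most $L$ of these terms are non-zero. Since $x''-x'\ll LW$, the denominator of $B$ is at most $e^{CLW}$. So is its size at each embedding, including the identity, where $|B|\le1+R_{x'}/R_{x''}$. Finally, $B\ne0$ implies $|y|R_{x'}>Q^{-4d}$.
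\end{proof}

Call $u\in\cU$ \emph{tame} if $\hgt(u)\le4\log u$. We measure how close $1/u$ comes to the path by
$$D(u):=\min_{x\ge0}\hgt(uR_x).$$

\begin{lemma}\label{dioph}
Let $u,u'$ be tame and let $h,h'$ be integers with $|h|,|h'|\le e^W$.
\begin{enumerate}
\item[(i)] If $\Delta(hu+h'u')$ is non-zero and $(L,W)$-poor, then $\min(D(u),D(u'))\ll_LW$.
\item[(ii)] Fix $c_1>0$. If $\Delta hu$ is non-zero and $(L,W)$-poor, and $D(u)\ge c_1\log u$, then $\log u\le e^{CL^2}W$. Here $C$ depends on $c_1$ but not on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{poor}(ii). Consider the non-zero terms among $\Delta hu,\Delta h'u'$ (the first kind) and the terms $-B_i/R_{x_i}$ (the second kind). Each has the form $B\gamma$ with $\hgt(B)\ll_LW$, $\gamma\in\cU$ and $\hgt(\gamma)\ll\log\gamma$. Remove minimal vanishing subsums until none is left. If a removed subsum contains both kinds of term, the first part of Evertse's Theorem gives the result. Otherwise the terms of the first kind all survive, because $hu+h'u'\neq0$. The surviving sum is non-zero and at most $e^{CLW}$ in absolute value. The second part of Evertse's Theorem, with $\eta$ small, now gives $\log\gamma\ll_LW$ for every surviving term. This suffices, as $D(u)\le\hgt(u)\le4\log u$, and likewise for $u'$.

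(ii) This is Stewart's gap argument. Put $X:=\log u$ and $M:=C'L^3$ with $C'$ large, and suppose that $X>M^{L+3}W$. Apply Lemma \ref{poor}(ii). Among the $L+1$ numbers $Y=X/M^l$ with $2\le l\le L+2$, there is one for which no $\log(1/R_{x_i})$ lies in $(X-MY,X-Y]$. Note that $Y\ge MW$.

Let $x$ be the first position with $\log(1/R_x)>X-Y$. Each $x_i\ge x$ satisfies $x_i-x\ll Y$, so the corresponding terms add up to $B/R_x$ with $\hgt(B)\ll LY$. The other terms and the error add up to at most $e^{X-MY+CLW}$ in absolute value. Hence
$$\Big|\frac{B}{\Delta h}\cdot\frac1{uR_x}-1\Big|\le e^{-MY/2}.$$
If the left side vanishes then $D(u)\ll LY\le LX/M^2$. If it does not, Baker's Theorem gives $MY\ll LY\log(X/Y)\ll L^2Y\log M$. Both are impossible for large $C'$. Thus $X\le M^{L+3}W\le e^{CL^2}W$.
\end{proof}

In the next two lemmas $\bu$ is a vector of one or two positive numbers, $H\ge H_0$ for a large constant $H_0$, and $W\ge3\log H$. We let $\tau$ be the first position with $R_\tau\max\bu\le e^W$, and put
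$$y_\bh:=\Delta\,\bh\cdot\bu,\qquad S(\bh):=\sum_{x<\tau}\langle y_\bh R_x\rangle^2 .$$

\begin{lemma}\label{window}
There is a constant $C_1$ with the following property. Let $L\in\N$, and suppose that no $y_\bh$ with $0<|\bh|\le2H$ is $(C_1L,W)$-poor. Then for every $z>0$,
$$\sum_{|\bh|\le H}e^{-zS(\bh)}\le H^{C\exp(-czL)} .$$
\end{lemma}

\begin{proof}
Put $Q:=8H^2$ and $\ell:=\lceil C'\log H\rceil$ with $C'$ large, and let $c_2>0$ be small. For $x\ge\ell$ let $Z_x$ be the set of $\bh$ with $|\bh|\le2H$ such that $\langle y_\bh R_{x'}\rangle\le c_2$ for all $x'$ in the \emph{window} $[x-\ell,x]$.

We claim that if $|\bh|\le2H$ and $\bh$ lies in the rational span of $Z_x$, then $x$ is $Q$-major for $y_\bh$. First let $\bh\in Z_x$, and let $a'_{x'}\in\Lambda$ be nearest to $y_\bh R_{x'}$. Inside the window, $a'_{x'+1}-a'_{x'}R_{x'+1}/R_{x'}$ lies in a fixed lattice and has size $O(c_2)$, so it vanishes. Hence $|y_\bh R_x-a'_x|\le c_2R_x/R_{x-\ell}\le Q^{-4d-2}$, and $a'_x$ has size at most $c_2$ at the other embeddings. In general, Cramer's rule gives $n\bh=n_1\bh_1+n_2\bh_2$ with $\bh_1,\bh_2\in Z_x$, $1\le n\le Q$ and $|n_1|,|n_2|\le Q$. The corresponding combination of lattice points proves the claim.

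Each $y_\bh$ with $0<|\bh|\le2H$ has $2L$ minor positions in $[\ell,\tau)$ at mutual distance greater than $2\ell$. For otherwise its minor positions would lie in the union of $[0,\ell]$, $[\tau,\tau+O(W)]$ and $2L$ intervals of length $2\ell$, and $y_\bh$ would be $(C_1L,W)$-poor.

Take a minor position $x_1$ belonging to the first coordinate vector. By the claim, $Z_{x_1}$ spans a space of dimension at most one. If $Z_{x_1}$ contains some $\bh\ne0$, take also a minor position $x_2$ for $y_\bh$. Then $Z_{x_1}\cap Z_{x_2}=\{0\}$. Let $J$ be the union of the one or two windows. Then
\begin{equation}\label{hit}
\max_{x\in J}\langle y_\bh R_x\rangle>c_2\qquad(0<|\bh|\le2H).
\end{equation}
A window that is already in use rules out at most one of the $2L$ positions available for a given $\bh$. So we can construct $L$ disjoint sets $J_1,\ldots,J_L\subset[0,\tau)$, each satisfying \eqref{hit} and each of size at most $2\ell+2$.

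Partition the torus $(K\otimes\R)/\Lambda$ into $O(1)$ cells of diameter at most $c_2$, one of which is the ball of radius $c_2/2$ about $0$. By \eqref{hit}, a vector $\bh$ with $|\bh|\le H$ is determined by the cells containing the points $y_\bh R_x$, $x\in J_l$. Therefore
$$\sum_{|\bh|\le H}\exp\Big(-zL\sum_{x\in J_l}\langle y_\bh R_x\rangle^2\Big)\le\big(1+Ce^{-zLc_2^2/4}\big)^{2\ell+2}\qquad(1\le l\le L).$$
H\"older's inequality with $L$ factors completes the proof.
\end{proof}

\begin{lemma}\label{crude}
For every $\eta\in(0,1)$ there is $C_\eta$ with the following property. Suppose that the entries of $\bu$ are tame and that $\bh\cdot\bu\neq0$ for $0<|\bh|\le2H$. Let $\cG$ be the event that, along the random path, $D(u)>C_\eta W$ for each entry $u$. Then
$$\sum_{|\bh|\le H}\E\big[1_\cG\,|\Pi(\bh\cdot\bu)|\big]\ll H^{3\eta}.$$
\end{lemma}

\begin{proof}
The variable $V:=|\Pi(\bh\cdot\bu)|e^{cS(\bh)}$ is a stopped supermartingale, so $\E V\le1$. As $|\Pi|\le1$, we have $|\Pi|\le(Ve^{-cS(\bh)})^{\eta/(1+\eta)}$. H\"older's inequality, applied to the sum and the expectation together, bounds the quantity in the lemma by
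$$(9H^2)^{\eta/(1+\eta)}\Big(\E\Big[1_\cG\sum_{|\bh|\le H}e^{-c\eta S(\bh)}\Big]\Big)^{1/(1+\eta)}.$$
Choose $L=L(\eta)$ so that the bound of Lemma \ref{window}, with $z=c\eta$, is at most $H^\eta$. If $C_\eta$ is large, Lemma \ref{dioph}(i) shows that Lemma \ref{window} applies to every path in $\cG$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Now assume that $\mu$ is non-resonant. Write $\cU\otimes\R$ additively, and let $\bar r$ be the mean step of the random path. By non-resonance and compactness, $x\bar r+\sum a_lp_l$ has norm $\gg x+\sum a_l$ for all $x,a_l\ge0$. For any fixed $c>0$, Hoeffding's inequality shows that $R_x-x\bar r$ has norm at most $c(x+\log s)$ for all $x$, outside an event whose probability is bounded by a negative power of $s$. Also $\hgt(r_w)\ll\log(1/r_w)$. So there are $\eta_0,c_1>0$ such that, whenever $r_w\ge s^{-\eta_0}$, the number $u=r_ws$ is tame and
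\begin{equation}\label{far}
D(u)\ge c_1\log u\quad\text{with probability }1-O(s^{-c_1}).
\end{equation}
In the cyclic case the same inequality holds for the path $\theta^{-x}$, whose step is a positive multiple of $\bar r$. We take $\bu=(r_ws)$ in (i), and $\bu=(r_ws,r_ws')$ in (ii) and (iii).

Part (ii) follows from \eqref{iter}, \eqref{far} and Lemma \ref{crude}, with $\eta=1/300$, $W=3\log H$ and $C_0$ large. In (i) we put $H=(\log s)^A$, so that $\log H\ll_A\log\log s$ in both remaining parts. From now on constants may depend on $A$.

\emph{The non-cyclic case.} Two of the ratios, $r$ and $r'$, are multiplicatively independent. By Baker's Theorem, $\log r/\log r'$ is not a Liouville number. Under this condition Li and Sahlsten \cite{LS} proved that $\widehat\mu(\xi)\ll(\log|\xi|)^{-\beta}$ as $|\xi|\to\infty$, for some $\beta>0$. Take $W=(\log s)^{1/2}$. For $0<|\bh|\le H$, Baker's Theorem gives $|\bh\cdot\bu|\ge e^{-C(\log\log s)^2}\max\bu$, and so $|\bh\cdot\bu|R_\tau\ge e^{W/2}$. By \eqref{iter}, \eqref{far} and Lemma \ref{crude},
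$$\sum_{0<|\bh|\le H}|\widehat\mu(\bh\cdot\bu)|\ll H^{3\eta}W^{-\beta}+H^2s^{-c}.$$
This tends to zero if $\eta$ is small in terms of $A$. So (i) holds, and (iii) holds with no exceptional $s$ at all.

\emph{The cyclic case.} We use \eqref{cyclic} and Lemma \ref{window}, with $W=3\log H$ and $L=\lceil C\log\log H\rceil$. For large $C$ the bound in that lemma is $1+O(1/\log H)$, of which $\bh=0$ accounts for $1$. Moreover $e^{O(L^2)}W=(\log s)^{o(1)}$. By Lemma \ref{dioph}(ii), if $|\bh|\le2H$ and $\bh$ has exactly one non-zero entry, then $y_\bh$ is not $(C_1L,W)$-poor. This proves (i).

For (iii), the vectors of exponents of the integers $s$ lie in a cube of side $O(\log s')$. Divide it into $e^{O(L^2)}$ smaller cubes, so that any $s_1,s_2$ from the same one satisfy $\log q(s_1,s_2)\le e^{-C'L^2}\log s'$, with $C'$ large. Suppose that $s_1$ and $s_2$ come from the same cube and are both counted in (iii). Then there are non-zero integers $h_i,h_i'$, at most $2H$ in size, such that $\Delta r_w(h_is_i+h_i's')$ is $(C_1L,W)$-poor for $i=1,2$. We eliminate $s'$. By Lemma \ref{poor}(i),
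$$y:=\Delta r_w(h_2'h_1s_1-h_1'h_2s_2)$$
is $(CL,W')$-poor, where $W':=3W+\log q(s_1,s_2)$. Put $s_0:=(s_1,s_2)$. Then $s_0\ge s_1^{1/2}$, and $y=\Delta hr_ws_0$ with an integer $|h|\le e^{W'}$. If $h\ne0$, Lemma \ref{dioph}(ii) gives $\log s'\ll e^{CL^2}W'$, which is false when $C'$ and then $s'$ are large. So $y=0$, and $q(s_1,s_2)\le(2H)^4$. Each cube therefore contributes $O((\log H)^k)$ values of $s$. The total is $e^{O(L^2)}(\log H)^k\ll H^{1/100}$.
\end{proof}

\subsection{Proof of convergent case of Theorem \ref{main}}\label{conv}

An \emph{index} is a pair $\sigma=(s,j)$ with $s\in\cS$ and $j\ge0$. Its \emph{level} is the integer $T$ with $2^{T-1}\le2^js<2^T$. There are $O(T^{k-1})$ indices with given $T$ and $j$, so $\sum_\sigma T^{-k-2}$ converges. Each index under consideration will carry a number $\eps=\eps_\sigma$, which is a power of $2$ satisfying
\begin{equation}\label{range}
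T^{-k-2}\le\eps\le\eps_0 .
\end{equation}
Here $\eps_0$ is a small constant. With the notation of Lemma \ref{test}, put
$$F_\sigma(\alpha):=F_{j,\eps}(s\alpha),\qquad G_\sigma(\alpha):=G(s\alpha),\qquad H_\sigma:=(4^j/\eps)^2 .$$
Then $H_\sigma$ is a power of $2$, and $H_\sigma\ge H_0$.

Let $\kappa\le1$ be an exponent in Lemma \ref{equi} valid both for $\mu$ and for Lebesgue measure on $[0,1]$, and put $\zeta:=\kappa/10$. We say that $\sigma$ has \emph{type I} if $2^{\zeta j}\ge T^{k+2}$, and \emph{type II} otherwise. For type I we have $\eps\ge2^{-\zeta j}$ and $H_\sigma\le2^{5j}$. For type II and large $T$ we have $j\ll\log T$ and $H_\sigma\le(\log s)^C$.

\begin{lemma}\label{first}
If $T$ is large, then for every word $w$ with $r_w\ge s^{-\eta_0}$,
$$\int F_\sigma\,d\mu_w=\overline F_\sigma+O(\eps_0\eps).$$
The same holds for an arbitrary word $w$, with the same implied constant, once $T$ is large in terms of $w$. For type I, this last statement holds for every self-similar $\mu$.
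\end{lemma}

\begin{proof}
For type II, Proposition \ref{prop}(i) gives $\int G_\sigma\,d\mu_w=(1+o(1))b(0)$, and Lemma \ref{test}(ii) gives the result.

For type I, put $\Omega(y_1,y_2):=\omega(y_1/\eps)\omega(y_2-1)$. Define $f_\eps(g\Gamma(P)):=\sum\Omega(gv)$, summed over the column vectors $v=(a,m)$ occurring in \eqref{defF}. This set of vectors is $\Gamma(P)$-invariant, and again at most one term is non-zero. Hence $\mathcal N(f_\eps)\ll1/\eps$, and
$$F_{j,\eps}(\beta)=f_\eps\big(\sa(4^j)\su(\beta)\Gamma(P)\big).$$
Apply Lemma \ref{equi} to $\mu$ with $\rho=sr_w$, and also to Lebesgue measure. We find that, uniformly in $\xi$,
\begin{equation}\label{twist}
\int F_\sigma(\alpha)\ee(\xi\alpha)\,d\mu_w(\alpha)=\overline F_\sigma\,\widehat{\mu_w}(\xi)+O(2^{-19\zeta j}).
\end{equation}
The constant depends on $w$ only through a lower bound for $sr_w$. Take $\xi=0$.
\end{proof}

For real $y\ge1$ put $\Psi_s(y):=\Psi(sm)$, where $m$ is the largest integer up to $y$ that is coprime to $P$. For $y<1$ put $\Psi_s(y):=\Psi(s)$. This function is decreasing, and is constant for $y<2$. By condensation, uniformly in $s$,
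\begin{equation}\label{cond}
\sum_{(m,P)=1}\Psi(sm)\asymp\sum_{j\ge0}2^j\Psi_s(2^{j-1})\asymp\sum_{j\ge0}2^j\Psi_s(3\cdot2^{j-1}).
\end{equation}

Suppose that $\sum\Psi(n)$ converges. For all but finitely many indices we can choose $\eps_\sigma\ge3\cdot2^j\Psi_s(2^{j-1})$, subject to \eqref{range} and to $\sum\eps_\sigma<\infty$. By Lemma \ref{first}, $\sum F_\sigma$ is finite $\mu$-almost everywhere.

Let $\alpha$ be irrational, and suppose that $|sm\alpha+a|\le\Psi(sm)$ for infinitely many triples $(s,m,a)$ with $(m,P)=1$. Dividing $a$ and $m$ by their greatest common divisor preserves the inequality. Each reduced triple arises only finitely often, because $\Psi(sm)\le\Psi(s)$. A reduced triple with $\frac23\le2^{-j}m\le\frac43$ gives $F_{(s,j)}(\alpha)=1$. Hence $\sum F_\sigma(\alpha)=\infty$. Since $\mu$ has no atoms, the convergent case follows.

\subsection{Proof of divergent case of Theorem \ref{main}}\label{div}

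Suppose that $\sum\Psi(n)$ diverges. Let $\eps_\sigma$ be the largest power of $2$ not exceeding $\min(\eps_0,2^j\Psi_s(3\cdot2^{j-1}))$, when this is positive. Keep only the indices that satisfy \eqref{range} and have $j=0$ or $j\ge j_0$. In \eqref{cond} the terms with $0<j<j_0$ are dominated by the term $j=0$, so $\sum\eps_\sigma$ still diverges. If $F_\sigma(\alpha)>0$ then \eqref{mineq} has a solution $n\ge2^{j-1}s$.

\medskip\noindent\emph{Choice of a family.}
Let $M\ge3$ be a constant, to be fixed below. We split the indices of type I into finitely many classes, so that any two indices $(s,j)$, $(s',j')$ of one class with $j\ge j'$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $j'\le\zeta j$;
\item[(b)] $j-j'\le\zeta j$ and $q(s,s')\le2^{\zeta j}$;
\item[(c)] $q(s,s')\ge2^{Mj}$.
\end{enumerate}
To do so, write $s=\prod p_l^{a_l}$ and $(1+\zeta)^i\le j<(1+\zeta)^{i+1}$. Classify $(s,j)$ by the residues, modulo a large integer, of $i$ and of the $k$ integers $\lfloor a_l\log_2P/(\zeta(1+\zeta)^i)\rfloor$. Within a class, different values of $i$ give (a). Equal values of $i$ give (b) if the other $k$ integers agree, and (c) if they do not.

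The indices of type II form one more class. We restrict attention to a class on which $\sum\eps_\sigma$ diverges.

\medskip\noindent\emph{The second moment.}
Fix a word $w$, put $\nu:=\mu_w$, and discard the indices whose level is small in terms of $w$. As $\eps_0$ is small, Lemmas \ref{test} and \ref{first} give $\int F_\sigma\,d\nu\asymp\eps_\sigma$. We claim that for every finite set of the remaining indices,
\begin{equation}\label{second}
\int\Big(\sum F_\sigma\Big)^2d\nu\ll\Big(\sum\eps_\sigma\Big)^2+\sum\eps_\sigma .
\end{equation}
In both estimates the implied constants are independent of $w$.

Let $\sigma=(s,j)$ and $\sigma'=(s',j')$ carry the numbers $\eps$ and $\eps'$. Put $I:=\int F_\sigma F_{\sigma'}\,d\nu$ and $q:=q(s,s')$. Write $s=s_0v$ and $s'=s_0v'$ with $s_0=(s,s')$, so that $q=vv'$. We start with three observations.

First, $\sum_{s'\in\cS}q(s,s')^{-1/2}\ll1$ and $2(\eps\eps')^{1/2}\le\eps+\eps'$. So the pairs for which $I$ obeys the bound of Lemma \ref{test}(iii) make an acceptable contribution to \eqref{second}.

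Second, call the pair \emph{separated} if $s'H_{\sigma'}\le s^{\eta_0/2}$, or if this holds with the roles reversed. In the former case, cut $\nu$ into measures $\mu_{ww'}$ with $r_{ww'}\asymp s^{-\eta_0/2}$. On the support of each piece $F_{\sigma'}$ varies by $O(H_{\sigma'}^{-1/2})=O(\eps')$. By Lemma \ref{first}, $F_\sigma$ has integral $O(\eps)$ against each piece. Hence $I\ll\eps\eps'$ for separated pairs.

Third, let $H\ge H_\sigma,H_{\sigma'}$. Expanding $G_\sigma G_{\sigma'}$ and setting apart the constant term of $G_\sigma$ gives
\begin{equation}\label{expand}
I\ll\eps\eps'+\min(\eps,H_\sigma^{-1/5})\,\eps'\,\Sigma_w(s,s',H).
\end{equation}

\medskip\noindent\emph{Pairs of type I.}
Let $j\ge j'$, and note that $\eps\eps'\ge2^{-2\zeta j}$.

In case (a), replace $F_{\sigma'}$ by $G_{\sigma'}$ and apply \eqref{twist} to each of its $O(2^{5\zeta j})$ terms. This gives $I\le\overline F_\sigma\int G_{\sigma'}\,d\nu+O_w(2^{-14\zeta j})\ll\eps\eps'$.

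In case (b), define
$$f(g):=f_\eps\big(\sa(v)\,g\,\sa(1/v)\Gamma(P)\big)\;f_{\eps'}\big(\sa(4^{j'-j}v')\,g\,\sa(1/v')\Gamma(P)\big).$$
Conjugation by $\sa(v)$ or $\sa(v')$ maps $\Gamma(Pq)$ into $\Gamma(P)$, so $f$ is a function on $X_{Pq}$. It satisfies $\mathcal N(f)\ll q4^{j-j'}/\min(\eps,\eps')\le2^{4\zeta j}$, and
$$F_\sigma(\alpha)F_{\sigma'}(\alpha)=f\big(\sa(4^j)\su(s_0\alpha)\Gamma(Pq)\big).$$
Lemma \ref{equi}, applied to $\mu$ and to Lebesgue measure, shows that $I=\int_0^1F_\sigma F_{\sigma'}\,d\alpha+O_w(2^{-14\zeta j})$. So $I$ obeys the bound of Lemma \ref{test}(iii).

In case (c) we may assume that the pair is not separated. Put $H:=2^{5j}$. Then
$$H\min(s,s')\ge\max(s,s')^{\eta_0/2}\ge2^{M\eta_0j/4}.$$
We fix $M$ so large that $\min(s,s')\ge H^{C_0}$ and $q>H^3$. By Proposition \ref{prop}(ii), the last term in \eqref{expand} is $\ll2^{-4j/5}\eps'2^{j/20}\le\eps\eps'$.

\medskip\noindent\emph{Pairs of type II.}
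Again assume that the pair is not separated. Then $\log s\asymp\log s'$. By symmetry we may suppose that $H:=H_\sigma\ge H_{\sigma'}$, and we have $H\le(\log s')^C$.

Suppose that $q\le H^3$. Then $G_\sigma G_{\sigma'}$ is a non-negative trigonometric polynomial in $s_0\alpha$ of degree at most $2H^4$, and $s_0\ge s/H^3$. Its coefficients are bounded by its constant term. So Proposition \ref{prop}(i) gives $I\le2\int_0^1G_\sigma G_{\sigma'}\,d\alpha$, and $I$ obeys the bound of Lemma \ref{test}(iii).

Suppose that $q>H^3$. If $\Sigma_w(s,s',H)\le1$, then \eqref{expand} gives $I\ll\eps\eps'$. For the other pairs, \eqref{expand} and Proposition \ref{prop}(ii) give $I\ll\eps\eps'+\eps'H^{-1/5+1/100}$. Given $\sigma'$ and $H$, there are $O(\log H)$ choices for $j$, and $O(H^{1/100})$ choices for $s$ by Proposition \ref{prop}(iii). As $H$ runs through powers of $2$, the extra terms belonging to $\sigma'$ add up to $O(\eps')$. This proves \eqref{second}.

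\medskip\noindent\emph{Conclusion.}
Let $\mathcal W$ be the set of $\alpha$ for which \eqref{mineq} has infinitely many solutions. There are finite sets of indices, all of arbitrarily high level, with $\sum\eps_\sigma\ge1$. For these, \eqref{second} and Cauchy--Schwarz give $\nu\{\sum F_\sigma>0\}\ge c$. Thus $\mu_w(\mathcal W)\ge c$ for every word $w$, with $c$ independent of $w$.

Choose letters $i_1,i_2,\ldots$ independently with law $(\pi_i)$. The point $\alpha=\lim\phi_{i_1\ldots i_n}(0)$ has law $\mu$. By L\'evy's zero-one law, $\mu_{i_1\ldots i_n}(\mathcal W)\to1_{\mathcal W}(\alpha)$ almost surely. Hence $\mu(\mathcal W)=1$, and Theorem \ref{main} is proved.

\section{Related results and open problems}

\subsection{Arbitrary self-similar measures}

We prove Theorem \ref{all}, except for the sharpness of the threshold, which is shown in \S\ref{examples}. Throughout, $\Psi(sm)=s\psi(sm)$.

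Suppose that $\sum(\log n)^k\psi(n)$ diverges. For large $T$ there are $\gg T^k$ indices of level $T$ with $s\le2^j$, and each has $2^j\Psi_s(3\cdot2^{j-1})\ge2^{T-1}\psi(2^{T+1})$. So we may run \S\ref{div} with these indices alone. At high levels they have type I. Case (c) never occurs, since $q\le ss'\le4^j$. Cases (a) and (b) did not use admissibility, and the divergent case follows.

Suppose now that the series converges, and that $\mu$ has exponent $\delta$. We may assume that $\delta<1$. In \S\ref{conv} we can let $\eps_\sigma=\eps_T$ depend only on the level, with $\sum T^k\eps_T<\infty$. By Lemma \ref{first}, the indices of type I make a finite contribution to $\sum\int F_\sigma\,d\mu$. Let $E_T$ be the contribution of the indices of type II and level $T$. It remains to show that $\sum E_T<\infty$.

The function $F_\sigma$ is supported on intervals of length $\ll\eps/(4^js)$ whose centres are $\gg1/(4^js)$ apart. Cutting at the latter scale shows that
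\begin{equation}\label{frost}
\int F_\sigma\,d\mu_w\ll\eps^\delta\qquad\text{whenever }sr_w\ge1 .
\end{equation}
Hence $E_T\ll T^{k-1}(\log T)\eps_T^\delta$. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_TT^{a}\eps_T^\delta<\infty\qquad\text{for every }a<(k+1)\delta-1 .
\end{equation}
This settles the case $\delta>k/(k+1)$.

Now let $\mu$ be algebraic. Fix a large $T$ and a value of $j\ll\log T$. Let $H=T^C$ be a common bound for the numbers $H_\sigma$, and put $W:=3\log H$. For each $s$ such that $(s,j)$ has level $T$, let $\tau$ be the stopping time of Lemma \ref{crude} for $\bu=(s)$. If $\hgt(sR_x)\le C_\eta W$, then $|\log sR_x|\ll_\eta W$, so $|x-\tau|\ll_\eta W$, and therefore $\hgt(sR_\tau)\le C_\eta'W$.

Cut $\mu$ at scale $e^W/s$ and write $\mu=\mu'_s+\mu''_s$, where $\mu_s''$ collects the words with $\hgt(sr_w)\le C'_\eta W$. As in \eqref{iter}, $|\widehat{\mu'_s}(\xi)|\le\E[1_\cG|\Pi(\xi)|]$. For small $\eta$, Lemma \ref{crude} gives
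$$\int F_\sigma\,d\mu_s'\le\int G_\sigma\,d\mu'_s\ll\eps_TH^{3\eta}\le\eps_TT^{1/2}.$$
The values of $s$ differ by a factor of at most $2$, so their stopping times differ by $O(1)$. Along a given path, any two of them with $\hgt(sR_\tau)\le C'_\eta W$ therefore have a quotient of height $O(W)$. There are $O(W^k)$ such values, and hence $\sum_s\mu_s''(\R)\ll W^k$. Applying \eqref{frost} to the pieces of $\mu''_s$, and summing over $s$ and $j$, we obtain
$$E_T\ll T^{k-1/2}(\log T)\,\eps_T+(\log T)^{k+1}\eps_T^\delta .$$
By \eqref{holder}, this is summable when $\delta>1/(k+1)$.

\subsection{The hypotheses are needed}\label{examples}

A \emph{digit measure} in base $b$ is a self-similar measure defined by at least two of the maps $y\mapsto(y+i)/b$, $0\le i<b$. It is resonant exactly when $b\in\cS$. Its largest exponent is $\delta=-\log_b\max\pi_i$, and $\delta<1$ unless it is Lebesgue measure.

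\begin{corollary}
Let $\mu$ be a digit measure in base $b$, other than Lebesgue measure. The conclusion of Theorem \ref{main} holds for $\mu$ if and only if $b\notin\cS$. The conclusion of Theorem \ref{gall} holds if and only if $b\notin\cS$ or $\delta>1/(k+1)$.
\end{corollary}

\begin{proof}
Sufficiency has been proved. The obstruction for $b\in\cS$ comes from long runs of one digit, as in the work of Levesley, Salp and Velani \cite{LSV}. Let $i$ be a most likely digit, and put $l_x:=\lceil\delta^{-1}\log_b(x\log x)\rceil$ for $x\ge2$. Consider the event that the $x$-th digit of $\alpha$ is not $i$, while the next $l_x$ digits all equal $i$. It has probability $\asymp1/(x\log x)$, and any two such events are independent or disjoint. By the Erd\H os--R\'enyi form of the Borel--Cantelli Lemma, almost surely infinitely many of them occur. For those $x$, the integer $n_x:=(b-1)b^x$ satisfies
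$$\|n_x\alpha\|\le b\,(x\log x)^{-1/\delta},\qquad|n_x|_{p_1}\cdots|n_x|_{p_k}\le b/n_x .$$
Put $\Psi(sm):=b(x\log x)^{-1/\delta}$ if $s$ is the $\cS$-part of $n_x$ and $m\le b$ is coprime to $P$, and put $\Psi:=0$ elsewhere. This function is $\cS$-monotonic and summable, so Theorem \ref{main} fails for $\mu$. If $\delta\le1/(k+1)$, take $\psi(n):=Cn^{-1}(\log n\log\log n)^{-1/\delta}$ for large $n$, with $C$ large. Then $\sum(\log n)^k\psi(n)$ converges, yet \eqref{gineq} has infinitely many solutions almost surely.
\end{proof}

Nor can we dispense with algebraicity in Theorem \ref{main}. Take $k=1$ and $p_1=2$. The numbers $3^x/2^a$ are dense in $(0,\infty)$. So Baire's theorem provides $\lambda>0$ and increasing sequences $(a_i)$, $(x_i)$ with $|\lambda2^{a_i}-3^{x_i}|<2^{-a_i}$ and $x_{i+1}\ge x_i+i$. For almost every $\alpha$ in the middle third Cantor set, there are infinitely many $i$ for which the $\lceil\log_2i\rceil$ digits after place $x_i$ vanish. For those $i$,
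$$\|2^{a_i}\lambda\alpha\|\le i^{-\log_23}+2^{-a_i},$$
and the right side is summable. Thus Theorem \ref{main} fails for the dilate of the Cantor measure by $\lambda$, although this measure is non-resonant.

\subsection{Two problems}

For $k=1$, Theorem \ref{all} gives the sharp threshold $1/2$ for all self-similar measures. For $k\ge2$ we have not been able to treat the measures that are neither algebraic nor of power Fourier decay, in the range $1/(k+1)<\delta\le k/(k+1)$.

\medskip\noindent{\bf Problem 1.} Does the convergent case of Theorem \ref{gall} hold for every self-similar measure with an exponent $\delta>1/(k+1)$?

\medskip
Among resonant measures, we have decided the validity of Theorem \ref{main} only for digit measures.

\medskip\noindent{\bf Problem 2.} Which resonant algebraic measures satisfy Theorem \ref{main}? A first case is that of the maps $y/2$ and $(y+2)/3$ with the primes $2$ and $3$.

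\end{document}
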